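\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\veca}{{\vec a}}
\newcommand{\vecb}{{\vec b}}
\newcommand{\vecm}{{\vec m}}
\newcommand{\vecD}{{\vec{\mathbf D}}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\orb}{\mathfrak{o}}
\newcommand{\Tcount}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\std}{\mathrm{std}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\con}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hooksymp}{\overset{s}{\hookrightarrow}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
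\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{assumptionS}{Assumption (S)}
\theoremstyle{definition}
\newtheorem{rmkx}[lemma]{Remark}
\newenvironment{rmk}{\begin{rmkx}}{\hfill$\Diamond$\end{rmkx}}
\numberwithin{equation}{subsection}

\title[Superpotentials and singular curve counts]{A short proof of the
correspondence between ellipsoidal superpotentials and singular curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Siegel showed that, under numerical hypotheses, one can count
(a) pseudoholomorphic planes with a negative end on an ellipsoid and (b)
pseudoholomorphic spheres with a multidirectional tangency, that the two counts
agree, and that they obstruct stabilized symplectic embeddings. We give a shorter
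proof, in all dimensions, which uses just one of their three numerical
hypotheses. Compactness is needed only for (a), where it comes down to two
inequalities. An explicit change of coordinates then identifies every moduli
space of type (b) with one of type (a), together with its signs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A rational curve with a cusp at a point $x_0$ of a symplectic manifold can also
be regarded as a punctured curve in the complement of $x_0$, asymptotic to a Reeb
orbit of a small ellipsoid. The first description is suited to constructing
curves, and the second to obstructing symplectic embeddings. McDuff and Siegel
\cite{MS} attached an integer to each description and proved that the two
integers are equal. This result underlies their solution of the stabilized
embedding problem for four-dimensional ellipsoids in the ball \cite{MS-sesqui}
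(see also \cite{Sie}), and their recent work on unicuspidal curves
\cite{MS-cluster}.

In \cite{MS} the two counts are shown to be well defined separately, and are then
compared for a special almost complex structure. Our main observation is that the
comparison can be made for \emph{every} almost complex structure used in the
closed problem, if the symplectic form is allowed to move in its cohomology
class. The closed problem then needs no compactness theory of its own. We now
state the results, and in \S\ref{subsec:earlier} we compare the proofs.

\subsection{Ellipsoidal superpotentials}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. We assume that
it is {\bf semipositive}, i.e.\ that no spherical class of positive area has
$3-n\le c_1<0$. Fix $A\in H_2(M)$ with $c:=c_1(A)\ge2$, and a rationally
independent tuple $\veca\in\R^n_{>0}$. The boundary of the ellipsoid
$E(\veca)=\{\pi\sum_s|z_s|^2/a_s\le1\}$ has one simple Reeb orbit on each
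coordinate axis, the $s$th having action $a_s$. List these orbits and their
iterates as $\orb_1,\orb_2,\dots$, with actions $\MM_1<\MM_2<\cdots$, and put
$\MM:=\MM_{c-1}$. Our only numerical hypothesis is the following, which is
Assumption B of \cite{MS}.

\begin{assumptionS}
If $k\ge2$ and $j_1,\dots,j_k\in\Z_{\ge1}$ satisfy $\sum_i(j_i+1)=c$, then
$\sum_i\MM_{j_i}<\MM$.
\end{assumptionS}

\noindent By increasing $j_1$, we get the same conclusion whenever $k\geq 2$ and
$\sum_i(j_i+1)\le c$.

Choose a symplectic embedding $\iota:E(\eps\veca)\hooksymp M$, and an admissible
almost complex structure $J$ on the completed complement of its image (see
\S\ref{subsec:moduli}). Let $\calM^J_A(\orb_{c-1})$ be the moduli space of
$J$-holomorphic planes in class $A$ negatively asymptotic to $\orb_{c-1}$.

\begin{thmlet}[{cf.\ \cite[Thms.~A and 2.3.5, Cor.~2.7.2]{MS}}]\label{thm:A}
Suppose that Assumption (S) holds.
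\begin{enumerate}[label=(\alph*)]
\item For generic $J$, the space $\calM^J_A(\orb_{c-1})$ is finite, regular, and
equal to its SFT compactification. Its signed count $\Tcount^\veca_{M,A}\in\Z$,
the {\bf ellipsoidal superpotential}, does not depend on $\eps,\iota,J$, and does
not change when $\omega$ is deformed through semipositive forms.
\item Suppose that $\Tcount^\veca_{M,A}\ne0$. Let $P^{2N}$, $N\ge0$, be a closed
connected symplectic manifold with $M\times P$ semipositive, and let
$b_1,\dots,b_N>\MM$. If $E(\lambda\veca,\lambda\vecb)\hooksymp M\times P$, then
$\lambda\le\omega(A)/\MM$. The same bound holds if $M\times\C^N$ is semipositive
and $E(\lambda\veca)\times\C^N\hooksymp M\times\C^N$.
\end{enumerate}
\end{thmlet}

\begin{rmk}
The general theorems of \cite{MS} make two further hypotheses: a family of weak
inequalities among the $\MM_j$ (Assumption A), and a condition on the
divisibility of $A$ and $\orb_{c-1}$ (Assumption C). We use neither. The
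requirement that a deformation stay semipositive is implicit in the proof given
there. It is automatic if $n\le3$ or if $[\omega]$ is constant.
\end{rmk}

\subsection{Multidirectional tangencies and the correspondence theorem}

Let $\vecD=(\mathbf D_1,\dots,\mathbf D_n)$ be smooth local symplectic divisors
meeting transversely at $x_0\in M$. Let $\calJ(M,\vecD)$ consist of the tame
almost complex structures which preserve these divisors and are integrable near
$x_0$. For each such $J$ there are holomorphic coordinates at $x_0$ in which
$\mathbf D_s=\{z_s=0\}$. For $\vecm\in\Z^n_{\ge1}$, let
$\calM^J_A\con{\mathcal C^\vecm_\vecD x_0}$ be the space of $J$-holomorphic maps
$v:\CP^1\to M$ in class $A$ with
\[
v(0)=x_0,\qquad \ord_0(z_s\circ v)\ge m_s\quad(s=1,\dots,n),
\]
modulo reparametrizations fixing $0$. Here ``generic $J$'' will mean that $J$ is
fixed on some closed holomorphic coordinate ball about $x_0$ and is generic
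outside it.

The tuple which corresponds to $\veca$ is
\begin{equation}\label{eq:m}
m_s:=\lceil\MM/a_s\rceil,\qquad s=1,\dots,n.
\end{equation}
This is the tuple $\Delta^\veca_{c-1}$ of \cite{MS}, defined there as the
maximizer of $\min_sa_sm_s$ subject to $\sum_sm_s=c+n-2$. Indeed, we have
$\sum_s\lfloor\MM/a_s\rfloor=c-1$ and exactly one $\MM/a_s$ is an integer, so
\eqref{eq:m} has the required sum and satisfies $\min_sa_sm_s=\MM$. Any tuple
with minimum at least $\MM$ dominates it entrywise.

\begin{thmlet}[{cf.\ \cite[Thms.~D, 3.3.2 and 3.4.1]{MS}}]\label{thm:B}
Suppose that Assumption (S) holds, and define $\vecm$ by \eqref{eq:m}. For any
$x_0,\vecD$ and generic $J\in\calJ(M,\vecD)$, the space
$\calM^J_A\con{\mathcal C^\vecm_\vecD x_0}$ is finite and regular, and its signed
count is
\[
N_{M,A}\con{\mathcal C^\vecm\pt}=\Tcount^\veca_{M,A}.
\]
In particular this count is independent of $x_0,\vecD,J$, and of deformations of
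$\omega$ through semipositive forms.
\end{thmlet}

The case of a $(p,q)$ cusp is the one used most often.

\begin{corlet}[{cf.\ \cite[Thm.~B]{MS}}]\label{cor:C}
Let $p,q\geq 1$ be coprime with $p+q=c$, and let $a_3,\dots,a_n>pq$. Then
Assumption (S) holds for every rationally independent $\veca$ sufficiently close
to $(q,p,a_3,\dots,a_n)$, and $\vecm=(p,q,1,\dots,1)$. Hence all the conclusions
of Theorem~\ref{thm:B} hold for this constraint.
\end{corlet}

\subsection{Comparison with earlier work}\label{subsec:earlier}

Theorems~\ref{thm:A} and \ref{thm:B} are due to McDuff and Siegel, apart from the
omitted hypotheses. They generalize the results of \cite{MS-tangency} on a single
tangency condition. Our proof quotes no result of \cite{MS} or \cite{MiS}, and
relies on the general theory recalled in \S\ref{subsec:moduli}. It is simpler in
the following respects.

\begin{itemize}
\item The invariance of the closed count is deduced from that of the punctured
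count. This removes the second compactness argument \cite[\S3.3]{MS}, the
``hidden constraints'' on ghost bubbles \cite[\S3.2]{MS}, and the need for a
transversality theorem with jet constraints.
\item For the punctured count we keep the strategy of \cite[\S2]{MS}, namely to
exclude buildings using index and action. But we never compute the index of a
multiple cover, or of a curve in a symplectization. Lemma~\ref{lem:count}
replaces the formal curves and the three conditions of
\cite[\S\S2.4--2.5]{MS}.
\item Stabilization is handled with a product almost complex structure, in place
of an induction along a flag of Donaldson divisors \cite[\S\S2.6, 3.6]{MS}.
\end{itemize}
We also check that the correspondence respects regularity and signs, a point
which is left implicit in \cite[\S3.4]{MS}. We do not revisit the
four-dimensional applications in that paper.

Several ingredients are borrowed. The diffeomorphism which makes the standard
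complex structure cylindrical is due to Mikhalkin and Siegel \cite[\S4]{MiS}, as
is the resulting description of the asymptotic orbits. They globalize it by a
slow deformation to the identity. In Lemma~\ref{lem:Phi} we use a closed formula
instead, suggested by the symplectic potentials of toric K\"ahler geometry
\cite{Gui,MSY}. The flattening of a taming form in Lemma~\ref{lem:flat} goes back
to McDuff and Polterovich \cite[\S5]{MP}. The principle that rigid planes persist
under stabilization is due to Hind and Kerman \cite{HK}.

\section{Ellipsoidal superpotentials}

This section proves Theorem~\ref{thm:A}(a). In \S\ref{subsec:moduli} we collect
the standard facts that we need. In \S\ref{subsec:good} we isolate three
consequences of genericity, and in \S\ref{subsec:robust} we show that they
prevent all degenerations.

\subsection{Moduli spaces of punctured curves}\label{subsec:moduli}

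Given $\iota:E(\eps\veca)\hooksymp M$, put $x_0=\iota(0)$ and
$r=\log(\pi\sum_s|z_s|^2/\eps a_s)$. The radial flow identifies the punctured
ellipsoid with $(\R_{\le0}\times\partial E(\eps\veca),d(e^r\alpha))$, where
$\alpha$ is the standard contact form. So the completed complement of the
ellipsoid is simply $M\setminus\{x_0\}$. A tame almost complex structure $J$ on
it is {\bf admissible} if, on the punctured ellipsoid, it is invariant under
translation in $r$, sends $\partial_r$ to the Reeb field $R$, and restricts to a
$d\alpha$-compatible structure on $\ker\alpha$. Admissible structures form a
contractible space. We call $(\omega,\eps,\iota,J)$ a {\bf datum}, and we divide
all actions by $\eps$.

A {\bf curve} is a nonconstant, asymptotically cylindrical, $J$-holomorphic map
to $M\setminus\{x_0\}$ from a sphere with $k\ge0$ punctures, called its
{\bf ends}. It is a {\bf sphere} if $k=0$ and a {\bf plane} if $k=1$. Sending the
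punctures to $x_0$ gives a class $[v]\in H_2(M)$ of positive area, and we write
$c_1(v)=c_1([v])$. The following facts are standard; see
\cite[Lectures 6--9 and 11]{Wen}, and \cite[Ch.~3]{McSa} for evaluation maps.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:index} Every curve is a branched cover, of some degree
$\kappa\ge1$, of a simple curve. Each end covers its image with degree at most
$\kappa$. Since $\orb_j$ has Conley--Zehnder index $n-1+2j$ \cite[\S2.1]{GH}, a
curve with ends at $\orb_{j_1},\dots,\orb_{j_k}$ satisfies
\[
\tfrac12\ind(v)=n-3+c_1(v)-\sum_{i=1}^k(n-2+j_i).
\]

\item\label{F:trans} Fix $J$ on a closed ball $U$ containing the ellipsoid. No
curve lies in $U$, because its class is nonzero. Hence for a residual set of
extensions of $J$, all simple curves are regular, and the evaluation map on pairs
consisting of a simple plane and a simple sphere, each with one marked point, is
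transverse to the diagonal. The same holds for the parametrized moduli spaces
over $(0,1)$ of a generic path $J_t$ with given endpoints. Here $\omega,\eps,\iota$
may also depend on $t$.

\item\label{F:cpt} (SFT compactness \cite{BEHWZ}.) Suppose that a sequence of
data converges, and choose for each a plane in class $A$ asymptotic to
$\orb_{c-1}$. Then a subsequence converges to a {\bf building}, by which we mean
a stable connected holomorphic building of genus zero and total class $A$, with a
top level in $M\setminus\{x_0\}$, possibly some lower levels in the
symplectization, and a single unmatched puncture, asymptotic to $\orb_{c-1}$.
(Varying $\eps$ only multiplies $\alpha$ by a constant.)

\item\label{F:or} The moduli spaces of regular planes, including the parametrized
ones, have coherent orientations \cite{BM}. We use the usual normalization, in
which complex linear Cauchy--Riemann operators have their complex orientation.
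\end{enumerate}

\subsection{Good almost complex structures}\label{subsec:good}

A simple curve is {\bf relevant} if it belongs to a finite collection of simple
curves whose classes, taken with positive integer coefficients, add up to $A$.

\begin{definition}
An admissible $J$ is {\bf good} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Every relevant curve has $c_1\ge0$.
\item\label{G2} A relevant curve with an end at $\orb_j$ has $c_1\ge j+1$. If
equality holds then the curve is a plane, and we call it {\bf rigid}.
\item\label{G3} No rigid plane meets a relevant sphere with $c_1=0$.
\end{enumerate}
We say that $J$ is {\bf regular} if every element of $\calM^J_A(\orb_{c-1})$ is
regular.
\end{definition}

\begin{lemma}\label{lem:generic}
A generic $J$ as in \ref{F:trans} is good. For a generic path $J_t$ over a path
of semipositive forms, $J_t$ is good for all $t\in(0,1)$.
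\end{lemma}

\begin{proof}
In both cases a simple curve $v$ has index at least $-1$. The index is even, so
it is nonnegative. If $v$ is a sphere this says that $c_1(v)\ge3-n$, and so
$c_1(v)\ge0$ by semipositivity. If $v$ has $k\ge1$ ends, labeled in any order, it
says that
\[
c_1(v)\ge j_1+1+\sum_{i=2}^k(n-2+j_i).
\]
For $n\geq2$ each term of the sum is positive, and for $n=1$ a simple curve has
only one end. This proves \ref{G1} and \ref{G2}. The configurations forbidden by
\ref{G3} consist of a simple plane of index $0$ and a simple sphere of index
$2n-6$, with marked points having the same image. They form a manifold of
dimension at most $1+2+(2n-6+2)-2n=-1$.
\end{proof}

\subsection{Proof of robustness}\label{subsec:robust}

The next lemma is the only place where Assumption (S) is used. The idea is to
treat a $\kappa$-fold cover as $\kappa$ copies of the underlying simple curve.

\begin{lemma}\label{lem:count}
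Let $J$ be good, and let $v_1,\dots,v_l$ be curves whose classes add up to $A$.
Suppose that for some $k\le l$ we can choose one end of each of $v_1,\dots,v_k$
so that the chosen ends have total action at least $\MM$. Then $k=1$, the curve
$v_1$ is a simple plane in which the chosen end is asymptotic to $\orb_{c-1}$,
and $v_2,\dots,v_l$ are spheres disjoint from $v_1$.
\end{lemma}

\begin{proof}
Write $v_i$ as a $\kappa_i$-fold cover of a simple curve $\underline v_i$, which
is relevant. For $i\le k$, the chosen end covers an end of $\underline v_i$, say
at $\orb_{j_i}$, and so has action at most $\kappa_i\MM_{j_i}$. Together with
\ref{G1} and \ref{G2}, this gives
\[
\sum_{i=1}^k\kappa_i\MM_{j_i}\ge\MM,\qquad
\sum_{i=1}^k\kappa_i(j_i+1)\le\sum_{i=1}^kc_1(v_i)\le c.
\]
Apply Assumption (S) to the list in which $j_i$ is repeated $\kappa_i$ times. The
list must have length one, that is, $k=\kappa_1=1$. The first inequality now
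reads $j_1\ge c-1$, and the second forces $j_1+1=c_1(v_1)=c$. Thus $v_1$ is a
rigid plane. The other curves have $c_1=0$ by \ref{G1}, so they have no ends by
\ref{G2}, and they miss $v_1$ by \ref{G3}.
\end{proof}

Taking $l=1$ shows that for good $J$ all elements of $\calM^J_A(\orb_{c-1})$ are
simple. Hence a generic $J$ is both good and regular.

\begin{prop}\label{prop:compact}
If $J$ is good, then every building consists of a single plane.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_l$ be the nonconstant components of the top level. If there are
no lower levels, choose the unmatched puncture, which is an end of one of the
$v_i$. Otherwise, let $G$ be the connected component of the union of the lower
levels which contains that puncture, and choose the ends of the top level to
which $G$ is attached. These lie on distinct curves $v_i$, since the genus is
zero. By Stokes' theorem their total action is
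\begin{equation}\label{eq:stokes}
\MM+\frac1\eps\int_Gd\alpha\ \ge\ \MM .
\end{equation}
In either case Lemma~\ref{lem:count} applies. The top level therefore has just
one puncture, and so it is connected. If $l>1$, then some $v_i$ with $i>1$ is
joined to $v_1$ by a node or by a chain of constant components, and hence meets
it. This contradicts the lemma, so $l=1$. Stability then rules out constant
components in the top level.

Suppose that there are lower levels. Their union is $G$, whose dual graph is a
tree with two external legs. The end of $v_1$ has action $\MM$, so
$\int_Gd\alpha=0$, and each nonconstant component of $G$ is a branched cover of a
trivial cylinder. Such a component has at least two punctures, while a constant
component has at least three nodes. The tree must therefore be a chain of trivial
cylinders, contrary to stability.
\end{proof}

We can now prove Theorem~\ref{thm:A}(a), in a form which also applies to some
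nongeneric structures.

\begin{prop}\label{prop:invariance}
If $J$ is good and regular, then $\calM^J_A(\orb_{c-1})$ is finite and equal to
its SFT compactification. Its signed count is the same for any two data with good
regular $J$ whose symplectic forms are joined by a path of semipositive forms.
\end{prop}

\begin{proof}
The moduli space has dimension zero by \ref{F:index}, so the first statement
follows from \ref{F:cpt} and Proposition~\ref{prop:compact}.

Any two data as in the second statement are joined by a path of data. Indeed,
after shrinking $\eps$ it is enough to connect the germs of the two Darboux
charts. The parametric Darboux theorem reduces this to the case of a fixed form.
There we use the connectedness of $M$ and of $\mathrm{Sp}(2n)$, together with the
isotopy $\phi(tz)/t$ from a symplectic germ $\phi$ fixing $0$ to its derivative.
We can then choose $J_t$ by contractibility. Take it to be generic, so that it is
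good for all $t\in[0,1]$ by Lemma~\ref{lem:generic}. The parametrized moduli
space consists of simple planes, and so is an oriented one-manifold by
\ref{F:trans} and \ref{F:or}. It is compact by \ref{F:cpt} and
Proposition~\ref{prop:compact}, and is therefore a cobordism between the two
given moduli spaces.
\end{proof}

\section{Multidirectional tangency constraints}

In this section we reduce Theorem~\ref{thm:B} to
Proposition~\ref{prop:invariance}. The two local constructions of
\S\ref{subsec:local} turn any $J\in\calJ(M,\vecD)$ into an admissible structure,
and \S\ref{subsec:global} compares the resulting moduli spaces.
Theorem~\ref{thm:B} and Corollary~\ref{cor:C} are deduced in
\S\ref{subsec:counting}.

\subsection{Local models}\label{subsec:local}

We first make the holomorphic coordinates into Darboux coordinates. We write $i$
for the standard complex structure, and normalize $d^c$ so that
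$dd^c|z|^2=\omega_\std$.

\begin{lemma}\label{lem:flat}
Let $\omega$ be a symplectic form taming $i$ on $U=\{|z|\le2\}\subset\C^n$. There
is a symplectic form $\omega'$ taming $i$ which equals $\omega$ near $\partial U$
and is a constant multiple of $\omega_\std$ near $0$.
\end{lemma}

\begin{proof}
Write $\omega=d\theta$ with $\theta=O(|z|)$. Let $\beta$ be a cutoff function
equal to $1$ on $\{|z|\le1\}$ and to $0$ near $\{|z|\ge2\}$. Let $\varphi$ be a
smooth convex increasing function of $\log|z|$ which equals $|z|^2$ for $|z|\le2$
and is affine in $\log|z|$ for $|z|\ge3$. It is plurisubharmonic. For small
$\delta>0$ put
\[
\omega'=\omega-d\big(\beta(z/\delta)\,\theta\big)
+K\,dd^c\big(\delta^2\beta(z)\,\varphi(z/\delta)\big).
\]
On $\{|z|\le2\delta\}$ the last term is $K\omega_\std$. The sum of the first two
terms is bounded there independently of $\delta$, and vanishes on
$\{|z|\le\delta\}$. We can therefore fix $K$ so that $\omega'$ tames $i$ on
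$\{|z|\le2\delta\}$ for all small $\delta$. Outside this ball the second term
vanishes. The last term is semipositive for $|z|\le1$, and is
$O(\delta^2|\log\delta|)$ for $1\le|z|\le2$. So the closed form $\omega'$ tames
$i$ everywhere once $\delta$ is small.
\end{proof}

Next we make $i$ cylindrical. Put $\Lambda=\operatorname{diag}(2\pi/a_s)$ and
$H(z)=\frac12\langle\Lambda z,z\rangle$, where $\langle\cdot,\cdot\rangle$ is the
real inner product. Then $E(\veca)=\{H\le1\}$, $r=\log H$ and $R=i\Lambda z$.
Translation by $t$ in the $r$ direction is the map $z\mapsto e^{t/2}z$.

\begin{lemma}\label{lem:Phi}
There is a torus-equivariant diffeomorphism $\Phi$ of $\C^n\setminus\{0\}$,
preserving each coordinate axis, such that:
\begin{enumerate}[label=(\roman*)]
\item $\Phi(z)\to0$ as $z\to0$, and $\Phi$ is the identity outside $E(C\veca)$,
where $C=8\max_s a_s/\min_s a_s$;
\item $\Phi(e^{t/2}z)=e^{t\Lambda}\Phi(z)$ for $z\in E(\veca)\setminus\{0\}$ and
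$t\le0$;
\item $\Phi^*i$ is compatible with $\omega_\std$, and is admissible for
$E(\veca)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $|z|$ on $E(\veca)$. The maximum of $H$ on
$\{|z|\le2\rho\}$ is then $C/2$. Choose smooth functions $f,g$ on $(0,\infty)$
with
\begin{align*}
&f'\ge0, && f'(x)=1/x\ \text{ for }x\le C/2, && f(x)=0\ \text{ for }x\ge C,\\
&0\le g'(x)\le1/x, && g'(x)=1/x\ \text{ for }x\le\rho, &&
g(x)=0\ \text{ for }x\ge2\rho,
\end{align*}
and define
\[
\Phi(z)=e^{f(H(z))\Lambda-g(|z|)}\,z .
\]
On $E(\veca)\setminus\{0\}$ this is $H(z)^\Lambda z/|z|$ followed by a constant
positive diagonal matrix. Properties (i) and (ii) follow.

By equivariance it suffices to compute $d\Phi$ at points $z\in\R^n$. With respect
to $\C^n=\R^n\oplus i\R^n$ we have
\[
d\Phi_z=e^{f\Lambda-g}\circ(S\oplus1),\qquad
S=1-\frac{g'}{|z|}\,zz^T+f'\,(\Lambda z)(\Lambda z)^T .
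\]
The symmetric matrix $S$ is positive definite. This is clear where $g'=0$.
Elsewhere $f'>0$. By the Cauchy--Schwarz inequality the first two terms then give
a nonnegative quadratic form which can vanish only on $\R z$, and the third term
is positive on that line. So $\Phi$ is a local diffeomorphism. By (i) it is
proper, hence a covering, and distant points have a single preimage. Thus $\Phi$
is a diffeomorphism.

Since $e^{f\Lambda-g}$ is complex linear, the structure $J=\Phi^*i$ is given by
$J(x+iy)=-S^{-1}y+iSx$. Hence
\[
\omega_\std\big(x+iy,J(x'+iy')\big)=\langle x,Sx'\rangle+\langle y,S^{-1}y'\rangle,
\]
which is symmetric and positive definite. On the punctured ellipsoid, (ii) shows
that $J$ is translation invariant and that $\Phi_*\partial_r$ is the vector field
$\Lambda z$. By equivariance $\Phi_*R=i\Lambda z$, so $J\partial_r=R$. Finally,
$\ker\alpha$ is the symplectic complement of the span of $\partial_r$ and $R$.
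The compatible structure $J$ therefore restricts to a compatible structure on it.
\end{proof}

\subsection{Global equivalence}\label{subsec:global}

Let $J\in\calJ(M,\vecD)$, and choose a closed holomorphic coordinate ball $U$
about $x_0$ in which $\mathbf D_s=\{z_s=0\}$. Lemma~\ref{lem:flat} gives a
symplectic form $\omega'$ on $M$ which tames $J$ and equals $\omega$ outside $U$.
The linear path from $\omega$ to $\omega'$ consists of cohomologous forms taming
$J$, so these are all symplectic and semipositive.

Rescale the coordinates so that $\omega'=\omega_\std$ near $x_0$. Then rescale
$\veca$, which affects neither Assumption (S) nor $\vecm$, so that $E(C\veca)$
lies in this neighborhood. Extend $\Phi$ by the identity to a homeomorphism of
$M$, and put
\[
\check J:=\Phi^*J\quad\text{on }M\setminus\{x_0\}.
\]
This is admissible for $E(\veca)\subset(M,\omega')$. The choices of $\omega'$ and
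$\Phi$ depend on $J$ only through $J|_U$, and $\check J=J$ outside $U$.

\begin{prop}\label{prop:dictionary}
For a nonconstant $J$-holomorphic map $v:\CP^1\to M$, let $\check v$ be the
restriction of $\Phi^{-1}\circ v$ to $\CP^1\setminus v^{-1}(x_0)$.
\begin{enumerate}[label=(\alph*)]
\item The map $v\mapsto\check v$ is a bijection onto the $\check J$-holomorphic
curves, and it preserves homology classes and simplicity. The end of $\check v$
at $w_0\in v^{-1}(x_0)$ has action $\min_sa_s\ord_{w_0}(z_s\circ v)$.
\item If $\check J$ is good, it induces a bijection
$\calM^J_A\con{\mathcal C^\vecm_\vecD x_0}\cong\calM^{\check J}_A(\orb_{c-1})$
which preserves regularity and signs.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $w=e^{2\pi(\sigma+i\tau)}$ be a coordinate centered at $w_0$, and put
$d_s=\ord_{w_0}(z_s\circ v)\in\Z_{\ge1}\cup\{\infty\}$. By rational independence
the minimum $\mu=\min_sa_sd_s$ is attained at a single index $s_0$. As
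$\sigma\to-\infty$, the loops $\tau\mapsto e^{-\mu\sigma\Lambda}v(w)$ converge
exponentially, with all derivatives, to a $d_{s_0}$-fold circle in the $s_0$th
axis. By Lemma~\ref{lem:Phi}(ii), this says that $\check v$ is negatively
asymptotic to the $d_{s_0}$-fold iterate of the Reeb orbit on that axis, which
has action $\mu$. Conversely, if $u$ is a $\check J$-holomorphic curve, then
$\Phi\circ u$ tends to $x_0$ at the punctures and so extends holomorphically over
them. Homology classes are unchanged because $\Phi$ is supported in a ball.

(b) By (a) and \eqref{eq:m}, the tangency constraint at $0$ says exactly that
$\check v$ has an end at $0$ with action at least $\MM$. By Lemma~\ref{lem:count}
with $l=1$, a curve in class $A$ with such an end is a simple plane asymptotic to
$\orb_{c-1}$. This gives the bijection.

For $v$ in this moduli space, $d\Phi$ identifies the linearized Cauchy--Riemann
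operators of $\check v$ and $v$. Call this operator $D$. Near $0$ it is the
standard $\bar\partial$ in the coordinates $z_s$. The two moduli problems differ
only in the domain on which $D$ acts. With $\ell$ large and $\delta>0$ small,
this domain is:
\begin{itemize}
\item in the closed problem, the $W^{\ell,2}$ sections $\xi$ with
$\partial_w^j\xi_s(0)=0$ for all $s$ and all $j<m_s$;
\item in the punctured problem, the $W^{\ell,2}$ sections with exponential weight
$\delta$ on the cylindrical end, together with the complex multiples of a cutoff
of $\partial_r$.
\end{itemize}
The targets are the unconstrained and the weighted $W^{\ell-1,2}$ spaces
respectively. In both problems, regularity means that $D$ is onto. In that case
$\ker D$ is the Lie algebra of $\operatorname{Aut}(\CP^1,0)$. The sign compares
its complex orientation with the orientation transported along the linear path
$D_t$ from $D_0=D$ to the complex linear part $D_1$ of $D$. Every $D_t$ equals
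$\bar\partial$ near $0$, and is Fredholm in both settings. We make two
observations.

First, \emph{in both settings, a section which is smooth away from $0$ and
holomorphic on a punctured neighborhood of $0$ lies in the domain if and only if
$\ord_0\xi_s\ge m_s$ for all $s$.} This is clear in the closed problem. In the
punctured problem, the frame $e^{2\pi r/a_s}\partial_{z_s}$ is translation
invariant by Lemma~\ref{lem:Phi}(ii), and $r=\MM\sigma+O(1)$ along $\check v$. So
$e^{2\pi r/a_s}$ is comparable to $|w|^{\MM/a_s}$, and $\xi$ lies in the weighted
space exactly when $\ord_0\xi_s>\MM/a_s$ for all $s$. This means order at least
$m_s$ for $s\ne s_0$, and at least $m_{s_0}+1$ for $s=s_0$. The remaining
direction is supplied by $\partial_r=\Lambda v$, whose $s$th component has order
at least $m_s$, with equality for $s=s_0$.

Second, \emph{in both settings, the cokernel of $D_t$ is spanned by smooth forms
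which vanish near $0$.} In the punctured problem such forms are dense. In the
closed problem, given $\eta$, solve $\bar\partial\xi=\eta$ near $0$, subtract a
holomorphic polynomial to satisfy the constraint, and cut off. Then $\eta-D_t\xi$
vanishes near $0$, and can be approximated by smooth forms which do so.

By the second observation and compactness of $[0,1]$, there is a
finite-dimensional complex space $V$ of smooth forms vanishing near $0$ which
surjects onto the cokernel of every $D_t$ in both settings. By the first
observation and elliptic regularity, the space $D_t^{-1}(V)$ is the same in both
settings. The family of finite-dimensional maps $D_t:D_t^{-1}(V)\to V$ thus
computes the kernels, cokernels and determinant line bundle for both problems,
and it is complex linear at $t=1$. Hence regularity and signs agree.
\end{proof}

\subsection{Counting curves with multidirectional tangencies}\label{subsec:counting}

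\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $J|_U$. Since $\omega'=\omega$ and $\check J=J$ outside $U$, a generic
extension of $J|_U$ is the same thing as a generic extension of $\check J|_U$.
For such an extension $\check J$ is good and regular. By
Proposition~\ref{prop:dictionary}(b), the space
$\calM^J_A\con{\mathcal C^\vecm_\vecD x_0}$ is regular and has the same signed
count as $\calM^{\check J}_A(\orb_{c-1})$. By Proposition~\ref{prop:invariance}
the latter space is finite. Its count is $\Tcount^\veca_{M,A}$, because $\omega'$
is joined to $\omega$ by a path of semipositive forms.
\end{proof}

\begin{rmk}
When $J$ varies in $\calJ(M,\vecD)$, the information which \cite[\S3.2]{MS}
extracts from ghost bubbles is carried here by the single inequality
\eqref{eq:stokes}.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For an arbitrary positive tuple, define $\MM_j$ by listing the positive multiples
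of its entries with repetition. Then $\MM_j$ is continuous in the tuple, so
Assumption (S) is an open condition. It suffices to check it at
$(q,p,a_3,\dots,a_n)$. There we have $\MM=pq$, and for $j\le c-2$ the number
$x=\MM_j<pq$ is a multiple of exactly one of $p$ and $q$. Therefore
\[
j+1=\lfloor x/p\rfloor+\lfloor x/q\rfloor+1>\frac xp+\frac xq=\frac{c}{pq}\,\MM_j .
\]
Summing over $j=j_1,\dots,j_k$ gives Assumption (S). For nearby $\veca$ we have
$\MM=\min(pa_1,qa_2)$, so that \eqref{eq:m} gives $\vecm=(p,q,1,\dots,1)$.
\end{proof}

\section{Stabilization and symplectic embedding obstructions}

It remains to prove Theorem~\ref{thm:A}(b). We show in \S\ref{subsec:stab} that
the superpotential is unchanged by taking products, and we deduce the obstruction
in \S\ref{subsec:obs}.

\subsection{Stabilization invariance}\label{subsec:stab}

Let $P$ and $\vecb$ be as in Theorem~\ref{thm:A}(b), with $(\veca,\vecb)$
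rationally independent. The tuples $\veca$ and $(\veca,\vecb)$ have the same
first $c-1$ actions. So Assumption (S) holds for $(\veca,\vecb)$, and
\eqref{eq:m} assigns to it the tuple $(\vecm,1,\dots,1)$.

\begin{prop}\label{prop:stab}
We have $\Tcount^{(\veca,\vecb)}_{M\times P,\,A\times[\pt]}=\Tcount^\veca_{M,A}$.
\end{prop}

\begin{proof}
Choose $J\in\calJ(M,\vecD)$ with $\check J$ good and regular. Choose a tame $J_P$
on $P$ which is integrable near a point $y_0$. Apply the construction of
\S\ref{subsec:global} to $I=J\times J_P$, using product coordinates at
$(x_0,y_0)$. By Proposition~\ref{prop:dictionary}(a), we may regard the curves
for $\check J$ and $\check I$ as closed spheres in $M$ and $M\times P$.

We claim that $\check I$ is good. If the classes of some $I$-holomorphic spheres
have a positive combination equal to $A\times[\pt]$, then their projections to
$P$ have zero area and are constant. So each relevant curve for $\check I$ has
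the form $(v,y)$, with $y\in P$ and $v$ relevant for $\check J$. Conditions
\ref{G1} and \ref{G2} for $\check J$ imply that $0\le c_1(v)\le c$, and that
every end of $v$ has action $\MM_j$ with $j\le c_1(v)-1\le c-1$. If $y\ne y_0$,
then $(v,y)$ has no ends. If $y=y_0$, it has the same ends as $v$, with the same
actions, and hence with the same labels $j$. Conditions \ref{G1}--\ref{G3} for
$\check I$ now follow from those for $\check J$.

In the same way, the $I$-holomorphic spheres in class $A\times[\pt]$ which
satisfy the constraint $(\vecm,1,\dots,1)$ are exactly the maps $(v,y_0)$ with
$v\in\calM^J_A\con{\mathcal C^\vecm_\vecD x_0}$. The linearized operator at
$(v,y_0)$ is the direct sum of the one at $v$ and the operator $\bar\partial$ on
maps $\CP^1\to T_{y_0}P$ vanishing at $0$. The second summand is a complex linear
isomorphism. So $(v,y_0)$ is regular and has the same sign as $v$. By
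Proposition~\ref{prop:dictionary}(b), the structure $\check I$ is regular and
gives the same count as $\check J$. Proposition~\ref{prop:invariance} completes
the proof.
\end{proof}

\subsection{Symplectic embedding obstructions}\label{subsec:obs}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Suppose that $E(\lambda\veca,\lambda\vecb)\hooksymp M\times P$. After slightly
decreasing $\vecb$, we may assume that $(\veca,\vecb)$ is rationally independent.
Use this embedding, with $\eps=\lambda$, to compute the superpotential. It is
nonzero by Proposition~\ref{prop:stab}, so there is a plane in class
$A\times[\pt]$ asymptotic to $\orb_{c-1}$. Consider the two-form which equals the
symplectic form outside the ellipsoid and $d\alpha$ on the punctured ellipsoid.
It is nonnegative on complex lines, and by Stokes' theorem its integral over the
plane is $\omega(A)-\lambda\MM$. Hence $\lambda\le\omega(A)/\MM$.

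Finally, suppose that $E(\lambda\veca)\times\C^N\hooksymp M\times\C^N$, and
restrict this embedding to a compact ellipsoid $E(\lambda\veca,\lambda\vecb)$
with all $b_i>\MM$. The image lies in the product of $M$ with a cube, and so
embeds in $M\times P$ for a large flat torus $P$. Since $\pi_2(P)=0$, the
manifold $M\times P$ is semipositive whenever $M\times\C^N$ is. The previous
paragraph now applies.
\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[BEHWZ]{BEHWZ}
F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder.
Compactness results in symplectic field theory.
{\em Geom. Topol.} {\bf 7} (2003), 799--888.

\bibitem[BM]{BM}
F.~Bourgeois and K.~Mohnke.
Coherent orientations in symplectic field theory.
{\em Math. Z.} {\bf 248} (2004), 123--146.

\bibitem[Gui]{Gui}
V.~Guillemin.
Kaehler structures on toric varieties.
{\em J. Differential Geom.} {\bf 40} (1994), 285--309.

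\bibitem[GH]{GH}
J.~Gutt and M.~Hutchings.
Symplectic capacities from positive $S^1$-equivariant symplectic homology.
{\em Algebr. Geom. Topol.} {\bf 18} (2018), 3537--3600.

\bibitem[HK]{HK}
R.~Hind and E.~Kerman.
New obstructions to symplectic embeddings.
{\em Invent. Math.} {\bf 196} (2014), 383--452.

\bibitem[MSY]{MSY}
D.~Martelli, J.~Sparks, and S.-T.~Yau.
The geometric dual of $a$-maximisation for toric Sasaki--Einstein manifolds.
{\em Comm. Math. Phys.} {\bf 268} (2006), 39--65.

\bibitem[MP]{MP}
D.~McDuff and L.~Polterovich.
Symplectic packings and algebraic geometry.
{\em Invent. Math.} {\bf 115} (1994), 405--429.

\bibitem[McSa]{McSa}
D.~McDuff and D.~Salamon.
{\em $J$-holomorphic curves and symplectic topology}, second edition.
American Mathematical Society, 2012.

\bibitem[MS1]{MS-tangency}
D.~McDuff and K.~Siegel.
Counting curves with local tangency constraints.
{\em J. Topol.} {\bf 14} (2021), 1176--1242.

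\bibitem[MS2]{MS}
D.~McDuff and K.~Siegel.
Ellipsoidal superpotentials and singular curve counts.
arXiv:2308.07542 (2023).

\bibitem[MS3]{MS-sesqui}
D.~McDuff and K.~Siegel.
Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing.
arXiv:2412.00561 (2024).

\bibitem[MS4]{MS-cluster}
D.~McDuff and K.~Siegel.
Unicuspidal curves and cluster exchange graphs.
arXiv:2612.23562 (2026).

\bibitem[MiS]{MiS}
G.~Mikhalkin and K.~Siegel.
Ellipsoidal superpotentials and stationary descendants.
arXiv:2307.13252 (2023).

\bibitem[Sie]{Sie}
K.~Siegel.
Lectures on stabilized ellipsoid embeddings.
arXiv:2511.12925 (2025).

\bibitem[Wen]{Wen}
C.~Wendl.
Lectures on symplectic field theory.
arXiv:1612.01009 (2016).

\end{thebibliography}

\end{document}
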